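# The price of algorithmic stability in general statistical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Luo and Barber asked how much accuracy an estimator must give up to be stable on every dataset, and answered the question in four examples. We give answers for general models. For every bounded real parameter, $\ell_p$-stability is equivalent to robustness against an adversary who deletes observations at an $\ell_q$ price, where $1/p+1/q=1$ (up to logarithms when $p=1$). For $p=2$, the trade-off curve is a Legendre-type transform of the unconstrained minimax quantiles. For affine functionals on convex dominated models, we give an explicit formula for all $p$. In any Hilbert space, every bounded parameter estimable at rate $n^{-1/2}$ can be estimated at that rate with mean-square stability $O(1/n)$, where bagging guarantees $O(n^{-1/2})$. We also settle two open questions of Chakraborty, Luo and Barber on average-case stability.

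## 1. Setting and previous results

Let $\mathcal P$ be any set of distributions on a measurable space $\mathcal X$, and let $\theta$ map $\mathcal P$ to a separable Hilbert space. Assume that $\theta(\mathcal P)$ has diameter $\Delta\in(0,\infty)$ and, after a translation, contains $0$. Throughout, $1/p+1/q=1$.

Write $x^{-i}$ for the dataset $x$ without its $i$th point. Following Chakraborty, Luo and Barber [CLB], the $\ell_p$-stability of an estimator $f$ on $\mathcal X^n$ is
$$S_p(f)=\sup_{x\in\mathcal X^{n+1}}\Big(\frac1{(n+1)^2}\sum_{i,j}\|f(x^{-i})-f(x^{-j})\|^p\Big)^{1/p}.$$
The cases $p=1,2,\infty$ are average-case, mean-square and worst-case stability.

Call $nS_p(f)$ the *budget* of $f$, and $\sup_P(\mathbb E_P\|f-\theta(P)\|^2)^{1/2}$ its *error*. Let $r_{n,p}(L)$ be the infimal error at budget at most $L$, and let $r_n$ be the unconstrained minimax error. Thus $r_{n,p}(n\beta)^2$ is the constrained risk of [CLB] at stability level $\beta$.

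In lower bounds we may take $f$ deterministic, symmetric and bounded by $\Delta$. To see this, average over the random seed and over a common permutation of the $n+1$ points, apply Jensen's inequality, and project onto the ball of radius $\Delta$.

The best previous results are as follows.

- **Stability-constrained rates.** [CLB] give two-point lower bounds. They match them for bounded, heavy-tailed and sparse means, and for pointwise regression up to a logarithmic window. All four examples have a sharp transition at $p=1$. They ask whether a gradual transition is possible, and leave the regression window open.
- **General upper bounds.** Bagging with bags of size $m\le n/2$ has $\ell_2$ budget $O(\Delta\sqrt m)$ [SBW1, SBW2]. Barber and Samworth [BS] extend this to general ensembles and recover the same bound for bagging.
- **Worst-case stability.** For $p=\infty$, Lipschitz extension stabilizes real-valued statistics, even using only their values on subsets of the data [CD, LRSS]. The case $p=\infty$ of Theorem 1 is close to that work.

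The usual Lipschitz extension fails for $p<\infty$, because maxima do not preserve stability. Each function $1\{j\notin x\}$ has $S_p=O(n^{-1/p})$, but their maximum over $j\le n/2$ has $S_p\asymp1$. Our main tool, Lemma 2, removes this obstacle.

## 2. New results

Constants $c,C>0$ are universal, except in Theorem 5.

### 2.1 All real parameters

For $\kappa\in[0,1]^k$, let $x[\kappa]$ be the random subsample that keeps each $x_i$ independently with probability $\kappa_i$. Consider an adversary who sees the data and chooses deletion probabilities $a_i$, at price $Ln^{-1/q}\|a\|_q$. For an estimator $A$ defined on all finite samples, put
$$e_A(y,z)=\sup_{a\in[0,1]^{|y|}}\big\{\mathbb E|A(y[1-a])-z|-Ln^{-1/q}\|a\|_q\big\}.$$
With $Y$ an i.i.d. sample from $P$ of Poisson$(n)$ size, define
$$\rho_{n,q}(L)=\inf_A\sup_P\big(\mathbb E\,e_A(Y,\theta(P))^2\big)^{1/2}.$$
Here $A$ is unconstrained, and it is evaluated only on subsamples of data drawn from the model.

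**Theorem 1 (stability is robustness to selective deletion).** Let $\theta$ be real-valued, $1<p\le\infty$ and $L\ge\Delta$. For every model and every $n$,
$$r_{4n,p}(16qL)\le2\rho_{n,q}(L),\qquad \rho_{4n,q}(24qL)\le r_{n,p}(L)+2\Delta e^{-n/4}.$$

Since $S_1\le S_p\le(n+1)^{2/q}S_1$, taking $q\asymp\log n$ covers $p=1$, with logarithmic factors in the budget. The restriction $L\ge\Delta$ loses little, because $r_{n,p}(L)\ge\Delta/4$ for $L\le\Delta/(8q)$ (see the end of Section 3).

For $p=2$ the answer is a classical quantity. Define the minimax quantile [MVS]
$$M_n(t)=\inf\big\{u:\ \text{some estimator }A\text{ has }\sup_PP^n(|A-\theta(P)|>u)\le e^{-t}\big\},$$
and put
$$\Lambda_n(L)=r_n+\sup_{t\ge1}\big(M_n(t)-L\sqrt{t/n}\big)_+ .$$

**Theorem 2 (mean-square stability costs the same as sub-Gaussian tails).** There is a universal integer $C$ such that, for every model, real parameter, $n$ and $L\ge\Delta$,
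$$r_{Cn,2}(CL)\le C\big(\Lambda_n(L)+\Delta e^{-n/2}\big),\qquad \Lambda_{12n}(174L)\le2\,r_{n,2}(L).$$

So the whole stability–accuracy curve can be read off from the unconstrained confidence–accuracy curve.

### 2.2 An explicit formula for every $p$

Define
$$\omega_{n,q}(L)=\sup\big\{\theta((1+h)M)-\theta(M)-L\|h_2\|_{L_q(M)}\big\}.$$
The supremum is over $M\in\mathcal P$ and $h=h_1+h_2$ such that $(1\pm h)M\in\mathcal P$ and $\|h_1\|_{L_2(M)}\le n^{-1/2}$.

**Theorem 3.** Let $\mathcal P$ be convex and dominated by a σ-finite measure, and let $\theta$ be real and affine. For all $p\in[1,\infty]$, $n$ and $L>0$,
$$\tfrac16\,\omega_{n,q}(4L)\le r_{n,p}(L)\le18\,\omega_{n,q}(L/96).$$

This is the stability-constrained version of the theorem of Donoho and Liu [DL] and Polyanskiy and Wu [PW]. The lower bound uses stability only on average over i.i.d. data from the model. Hence, for these problems, the distributional stability of [CLB, §8.2] costs the same as $\ell_1$-stability on every dataset, up to constants.

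### 2.3 Parameters in Hilbert space

**Theorem 4 (accuracy implies stability).**

(a) Let $2\le p\le\infty$, $m\le n$ and $L\ge\Delta$. If $r_j\le Lj^{-1/q}$ for $1\le j\le m$, then
$$r_{n,p}(CL)\le CLm^{-1/q}.$$

(b) Let $p\in[1,\infty]$. Suppose $\mathcal P$ contains a family $(P_\tau)_{\tau\in[0,1]^d}$ that is $C^1$ in total variation, with $\partial_jP_\tau=\ell_{j,\tau}P_\tau$. Suppose that, for orthonormal vectors $e_j$ and all $\tau$,
$$\langle\theta(P_\tau),e_j\rangle=c_j+\gamma\tau_j,\qquad \Big\|\Big(\frac1d\sum_j\ell_{j,\tau}^2\Big)^{1/2}\Big\|_{L_q(P_\tau)}\le I.$$
Then $r_{n,p}(L)\ge(\gamma\sqrt d-2LI)/(2\pi)$.

In particular, if $r_j\le V/\sqrt j$ for all $j$, with $V\ge\Delta$, then some estimator has error $CV/\sqrt n$ and $S_2\le CV/n$. There is no dependence on dimension and no assumption on the model.

More generally, suppose $r_j\asymp j^{-\alpha}$ with $\alpha\le1/2$. Error of order $r_m$ is then attainable with $\ell_2$ budget of order $r_m\sqrt m$, against $\Delta\sqrt m$ for bagging. Part (b) shows that this is optimal whenever the rate has a van Trees certificate, meaning a family with $I^2\le1/m$ and $\gamma\sqrt d\asymp r_m$.

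### 2.4 The two questions of [CLB]

**Theorem 5.** Constants here depend on the function class.

(a) Consider the densities on $[-1,1]$ in a Hölder ball of order $s$ that has the uniform density in its interior, and let $L\ge1$. For the $k$th derivative at $0$, with $1\le k<s$, and all $p$,
$$r_{n,p}(L)\asymp n^{-\frac{s-k}{2s+1}}+L^{-\frac{s-k}{k+1/q}}.$$
For the whole density in $L_2$ loss and $1\le p\le2$,
$$r_{n,p}(L)\asymp n^{-\frac s{2s+1}}+L^{-2s}.$$

(b) Consider pointwise Gaussian regression over a Besov ball of effective smoothness $\nu>0$, as in [CLB, §7]. Put $\alpha=\nu/(2\nu+1)$. For all $L>0$,
$$c\min\{1,e^{c/L^2}n^{-\alpha}\}\le r_{n,1}(L)\le C\min\{1,e^{C/L^2}n^{-\alpha}\}.$$

Part (a) gives gradual transitions under average-case stability. Part (b) fills the open window $1/\log n\lesssim L\lesssim1$. The threshold for consistency is $\beta\asymp1/(n\sqrt{\log n})$, and the minimax rate requires $\beta\gtrsim1/n$.

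**Limitations.** At $p=1$, Theorem 1 is sharp only up to logarithms, although Theorem 3 has no such loss. Theorem 4(a) need not be tight for every vector problem. We make no claim of computational efficiency.

## 3. Four lemmas

Standard concentration inequalities used below can be found in [BLM].

A *weighted statistic* is a measurable function $F(x,w)$, defined for $x\in\mathcal X^k$, $w\in[0,\infty)^k$ and all $k\ge0$, such that
$$F(x,w)=F(x^{-i},w^{-i})\quad\text{whenever }w_i=0.$$
Write $|\nabla F|_p$ for the $\ell_p$ norm of $(\|\partial F/\partial w_i\|)_i$. Let $W$ have independent standard exponential coordinates, as in the Bayesian bootstrap [R].

**Lemma 1.** Suppose each $F(x,\cdot)$ is Lipschitz, with $|\nabla F|_p\le\sigma$ almost everywhere. Then $f(x)=\mathbb EF(x,W)$ has budget at most $2\sigma n^{1/q}$ on $\mathcal X^n$.

*Proof.* For Lipschitz $g$, integration by parts gives $\mathbb Eg(W_1)-g(0)=\mathbb Eg'(W_1)$. Therefore
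$$f(x)-f(x^{-i})=\mathbb E\,\partial_iF(x,W).$$
By Jensen's inequality, these differences have $\ell_p$ norm at most $\sigma$. The triangle inequality gives $S_p(f)\le2\sigma(n+1)^{-1/p}$. ∎

**Lemma 2 (stabilization).** Let $G$ be a real weighted statistic that is continuous in the weights. Let $\sigma>0$ and $p\in[1,\infty]$. There is an estimator $f$ on $\mathcal X^n$, with budget at most $4\sigma n^{1/q}$, such that for all $x$ and all real $z$,
$$|f(x)-z|\le\mathbb E\sup_{0\le v\le W}\big\{|G(x,v)-z|-\sigma\|W-v\|_q\big\}.$$

*Proof.* We first use rational weights only, so that all suprema and infima are measurable. Suppress $x$, and put
$$d(w,w')=\sigma\|(w-w')_+\|_q+\sigma\|(w'-w)_+\|_q.$$
This is a metric, bounded by $2\sigma\|w-w'\|_q$. It satisfies $d(w,w')=d(w,u)+d(u,w')$ for $u=w\wedge w'$. Define
$$G^+(w)=\sup_{v\le w}\{G(v)-d(v,w)\},\qquad G^-(w)=\inf_{v\le w}\{G(v)+d(v,w)\}.$$
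Both are finite and ignore points of weight zero, and $G^-\le G^+$. For $u\le w$, the triangle inequality gives
$$G^+(u)\le G^+(w)+d(u,w),\qquad G^-(w)\le G^-(u)+d(u,w).\tag{1}$$

We construct a weighted statistic $F$ that is 1-Lipschitz for $d$ and satisfies $G^-\le F\le G^+$. As in [CD], we use induction on the number of points. For the empty dataset take $F=G$.

For $k$ points, $F$ is already determined on the boundary $B=\{w:\min_iw_i=0\}$, and it is 1-Lipschitz on each face. Set $U=V=F$ on $B$. Off $B$, set $U=G^+$ and $V=G^-$. Then $G^-\le V\le U\le G^+$ everywhere. For $u=w\wedge w'$ we have
$$V(w)\le V(u)+d(w,u),\qquad U(u)\le U(w')+d(u,w').$$
If $w\in B$, the first inequality holds because $u$ and $w$ share a face. Otherwise it follows from (1). The second inequality is proved in the same way. Together they give $V(w)\le U(w')+d(w,w')$.

Hence
$$F(w):=\inf_{w'}\{U(w')+d(w,w')\}$$
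is 1-Lipschitz and lies between $V$ and $U$. In particular, it keeps its earlier values on $B$. This completes the induction.

The bounds $G^-\le F\le G^+$ imply
$$|F(w)-z|\le\sup_{v\le w}\{|G(v)-z|-\sigma\|w-v\|_q\}.$$
Extend $F$ to real weights by continuity. The inequality persists, by approximating $w$ from below. Finally, $|\nabla F|_p\le2\sigma$, so Lemma 1 applies. ∎

The next lemma goes in the opposite direction.

**Lemma 3.** Let $p>1$ and $L\ge\Delta$. Let $f:\mathcal X^n\to[-\Delta,\Delta]$ be symmetric with budget at most $L$, and put $\sigma=6Ln^{-1/q}$.

(i) There is an estimator $\bar f$ on all finite datasets, bounded by $\Delta$, whose error on $k\ge2n$ points is at most that of $f$, and which satisfies
$$\big\|(\bar f(y)-\bar f(y^{-i}))_i\big\|_p\le\sigma\quad\text{for all }y.\tag{2}$$

(ii) If $g$ satisfies (2), then $u\mapsto\mathbb Eg(x[u^q])$ is $q\sigma$-Lipschitz for $\ell_q$ on $[0,1]^k$. Powers are taken coordinatewise.

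*Proof.* (i) For $y$ of size $k\ge n$, let $U(y)$ be the average of $f$ over the $n$-subsets of $y$. For $k>n$ and $i\ne j$,
$$U(y^{-i})-U(y^{-j})=\frac n{k-1}\,\mathbb E\big[f(y_{B\cup j})-f(y_{B\cup i})\big],$$
where $B$ is a uniform $(n-1)$-subset of the other indices.

Take $(i,j)$ uniform among distinct pairs, and condition on $B\cup\{i,j\}$. Stability of $f$ then bounds the $L_p$ norm of the left side by $2L/(k-1)$. Since $U(y)$ is the average of the $U(y^{-j})$, we get
$$\|(U(y)-U(y^{-i}))_i\|_p\le4Lk^{-1/q}.$$
Put $\bar f=\min\{1,(k-n)/n\}\,U$ for $k>n$, and $\bar f=0$ otherwise. The cutoff adds at most $(2n)^{1/p}\Delta/n\le2Ln^{-1/q}$ to this norm. The error claim follows from Jensen's inequality.

(ii) Let $T$ be the set of kept indices. The $i$th partial derivative is
$$qu_i^{q-1}\,\mathbb E[g(x_T)-g(x_{T\setminus i})\mid i\in T].$$
Since $(q-1)p=q$, its absolute value to the power $p$ is at most $q^p\,\mathbb E[1_{i\in T}|g(x_T)-g(x_{T\setminus i})|^p]$. Sum over $i$ and use (2). For $p=\infty$ the bound is immediate. ∎

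**Lemma 4.** Let $f$ be bounded and symmetric, with budget at most $L$ and error $r$. Put $\varphi_P(x)=n(\mathbb E_P[f\mid X_1=x]-\mathbb E_Pf)$. Then
$$\|\varphi_P\|_{L_p(P)}\le2L\ \text{ for every }P,\qquad \|\varphi_P\|_{L_2(P)}\le\sqrt n\,r\ \text{ for }P\in\mathcal P.$$
Along any path that is $C^1$ in total variation, $\frac d{ds}\mathbb E_{P_s}f=\int\varphi_{P_s}\,d\dot P_s$.

*Proof.* Let $X'$ be $X$ with its first point resampled. Jensen's inequality and exchangeability give
$$\|\varphi_P\|_p\le n\|f(X)-f(X')\|_p\le(1+1/n)^{1/p}L.$$
The second bound holds because $n^{-1}\sum_i\varphi_P(X_i)$ is an orthogonal projection of $f-\mathbb Ef$. The derivative formula follows from the product rule and $\dot P_s(\mathcal X)=0$. ∎

Along $P_s=(1-s)P+sQ$, this derivative has norm at most $2L(s^{-1/p}+(1-s)^{-1/p})$. Integrating gives $\Delta\le2r+4qL$, which proves the remark after Theorem 1.

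## 4. Proof of Theorem 1

**Robust implies stable.** Fix $A$, and use $4n$ observations. Let $\kappa(t)=c_0(t\wedge1)^q$, with $c_0$ chosen so that $\mathbb E\kappa(W_1)=1/4$. Then $c_0\le e/4<1$. Put $G(x,v)=\mathbb EA(x[\kappa(v)])$.

Let $v\le w$, with all $w_i>0$. We can generate $x[\kappa(v)]$ by first drawing $x_T=x[\kappa(w)]$ and then deleting its points with probabilities
$$a_i=1-\frac{\kappa(v_i)}{\kappa(w_i)}\le\frac{q(w_i-v_i)}{w_i\wedge1}.$$
Thus $\mathbb E\|a_T\|_q\le(\sum_i\kappa(w_i)a_i^q)^{1/q}\le q\|w-v\|_q$. By the definition of $e_A$,
$$|G(x,v)-\theta|\le\mathbb E\,e_A(x[\kappa(w)],\theta)+qLn^{-1/q}\|w-v\|_q.$$
Lemma 2 with $\sigma=qLn^{-1/q}$ now gives an estimator with budget at most $16qL$ and
$$\mathbb E|f(X)-\theta|^2\le\mathbb E\,e_A(X[\kappa(W)],\theta)^2.$$

The sample $X[\kappa(W)]$ is i.i.d. from $P$, of size Bin$(4n,1/4)$. By Stirling's formula,
$$\frac{\Pr(\mathrm{Bin}(4n,1/4)=k)}{\Pr(\mathrm{Poi}(n)=k)}=\frac{\Pr(\mathrm{Poi}(3n)=4n-k)}{\Pr(\mathrm{Poi}(4n)=4n)}\le2.$$
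This proves the first inequality.

**Stable implies robust.** Let $f$ have budget at most $L$ and error $r$, and take $A=\bar f$. Apply Lemma 3(ii) to $g=|\bar f-\theta|$. Since $1-(1-a_i)^{1/q}\le a_i$,
$$\mathbb E|\bar f(y[1-a])-\theta|\le|\bar f(y)-\theta|+24qL(4n)^{-1/q}\|a\|_q.$$
Also $\Pr(\mathrm{Poi}(4n)<2n)\le e^{-n/2}$, so $\mathbb E|\bar f(Y)-\theta|^2\le r^2+4\Delta^2e^{-n/2}$. ∎

## 5. Proof of Theorem 2

### Stability gives sub-Gaussian tails

Let $f$ have $\ell_2$ budget at most $L$ and error $r$. Put $N=12n$, $\sigma=6L/\sqrt n$ and $F(x,u)=\mathbb E\bar f(x[u^2])$. By Lemma 3, $F(x,\cdot)$ is $2\sigma$-Lipschitz.

Our estimator is $g(x)=\mathbb EF(x,U)$, with $U$ uniform on $[0,1]^N$. This is $\bar f$ bagged at rate $1/3$, so
$$|\mathbb Eg(X)-\theta|\le r+2\Delta e^{-n/2}.$$

Let $X'$ be an independent copy of $X$. For $v\in[-1,1]^N$, let $Z_i(v)$ be $X_i$ if $v_i>0$ and $X_i'$ otherwise. Put $\Phi(v)=F(Z(v),|v|)$.

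The function $F$ ignores points of weight zero, so $\Phi$ is continuous across the coordinate hyperplanes. Hence $\Phi$ is $2\sigma$-Lipschitz on the whole cube, and $\Phi(v)-\Phi(-v)$ is odd and $4\sigma$-Lipschitz.

Let $V$ be uniform on the cube. It is a 1-Lipschitz image of a standard Gaussian vector, and $(Z(V),Z(-V),|V|)$ has the law of $(X,X',U)$. Apply Jensen's inequality, and then Gaussian concentration conditionally on $(X,X')$:
$$\mathbb Ee^{\lambda(g(X)-\mathbb Eg)}\le\mathbb Ee^{\lambda(\Phi(V)-\Phi(-V))}\le e^{8\lambda^2\sigma^2}.$$
So for $t\ge1$ we have $|g-\mathbb Eg|\le8\sigma\sqrt t$ with probability at least $1-e^{-t}$. Therefore
$$M_N(t)\le r+50L\sqrt{t/n}\le r+174L\sqrt{t/N}.$$
Since $r_N\le r$, the second inequality of the theorem follows.

### High confidence gives stability

Fix $b>\sup_{t\ge1}(M_n(t)-L\sqrt{t/n})_+$ and $r>r_n+\Delta e^{-n/2}$. Put
$$\mu_t=\min\{b+L\sqrt{t/n},\ re^{t/2}\}.$$
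Note that $\mu_t\ge\Delta$ for $t\ge n$.

For each integer $t\ge2$, some estimator on $n$ points is within $\mu_t$ of $\theta$ with probability at least $1-e^{-t}$. This follows from the definition of $M_n$ or from Chebyshev's inequality. Let $A_t$ be the median of 27 independent copies, clipped to $[-\Delta,\Delta]$. It fails with probability at most $2^{27}e^{-14t}\le e^{-4t}$.

We merge the confidence levels, in the spirit of [Le, DLLO]. Start at $0$ and project successively onto $[A_t-\mu_t,A_t+\mu_t]$ for $t=2,\dots,n-1$. Call the result $A$. It uses the first $27n$ points, and we set $A=0$ on smaller datasets. If all the intervals from $t$ onward contain $\theta$, then $|A-\theta|\le2\mu_t$.

Let $\kappa(t)=\frac12(t\wedge1)^2$. Choose $N=Cn$ so that, for $X$ of size $N$, the subsample $X[\kappa(W)]$ has fewer than $27n$ points with probability at most $e^{-4n}$. Define
$$\tau=\min\{t\in\{2,3,\dots\}:|A-\theta|\le2\mu_t\}\le\max(n,2).$$
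On $X[\kappa(W)]$ we have $\Pr(\tau>t)\le3e^{-4t}$ for $t\ge2$. Hence $\mathbb Ee^{2\tau}\le C$.

Fix $x$. Write $\mathbb E_w$ for expectation over $x[\kappa(w)]$, and put $H(x,w)=\mathbb E_we^\tau$. Let $v\le w$ and $d=\|w-v\|_2$. We have
$$\frac{(\kappa(w_i)-\kappa(v_i))^2}{\kappa(w_i)(1-\kappa(w_i))}\le4(w_i-v_i)^2.$$
So the sampling law at $v$, relative to that at $w$, has $1+\chi^2\le e^{4d^2}$ and $\mathrm{KL}\le4d^2$. There are two cases.

- If $4d^2\le\log H$, Cauchy–Schwarz gives $\mathbb E_v|A-\theta|\le e^{2d^2}\cdot2r\sqrt H\le2rH$.
- Otherwise, the entropy inequality gives $\mathbb E_v\tau\le\mathrm{KL}+\log H\le8d^2$. Hence $\mathbb E_v|A-\theta|\le2b+6Ld/\sqrt n$.

Apply Lemma 2 to $G(x,v)=\mathbb E_vA$ with $\sigma=6L/\sqrt n$. The resulting estimator has budget at most $CL$, and
$$|f(x)-\theta|\le2b+2r\,\mathbb EH(x,W).$$
Since $\mathbb EH(X,W)^2\le\mathbb Ee^{2\tau}\le C$, its error is at most $C(b+r)$. ∎

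## 6. Proof of Theorem 3

**Lower bound.** Let $f$ have budget at most $L$ and error $r$. Take admissible $M,h_1,h_2$, and put $\delta=\theta((1+h)M)-\theta(M)$. For $0\le s\le1/2$, the distribution $P_s=(1+sh)M$ lies in $\mathcal P$ and satisfies $M\le2P_s$. By Lemma 4 and Hölder's inequality,
$$\frac d{ds}\mathbb E_{P_s}f=\int\varphi_{P_s}(h_1+h_2)\,dM\le\sqrt2\,r+4L\|h_2\|_q.$$
The integral of the left side over $[0,1/2]$ is at least $\delta/2-2r$. Hence $\delta-4L\|h_2\|_q\le6r$.

**Upper bound.** Put $\omega=\omega_{n,q}(L)$, which is positive because $\Delta>0$. We first find a good linear estimator by duality, following the approach of [PW].

Given $P,Q,R\in\mathcal P$, let $M=(P+Q+R)/3$ and $h=d(Q-P)/d(3M)$. Then $(1\pm h)M\in\mathcal P$ and $\delta=(\theta(Q)-\theta(P))/3$. On $L_2(M)$ define the seminorm
$$N(g)=\inf\{\omega\sqrt n\|g_1\|_2+L\|g_2\|_q:\ g=g_1+g_2\}.$$
For any decomposition of $h$, apply the definition of $\omega$ to $h/\max(1,\sqrt n\|h_1\|_2)$. This gives $\delta\le\omega+N(h)$. By the Hahn–Banach theorem there is a function $\phi$ with
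$$\int\phi h\,dM=N(h),\qquad\|\phi\|_{L_2(M)}\le\omega\sqrt n,\qquad\|\phi\|_{L_p(M)}\le L.$$
Clip $\phi$ at $\pm n\omega$. This changes $(Q-P)\phi$ by at most $(P+Q)\phi^2/(n\omega)\le3\omega$. Consequently
$$J(\phi;P,Q,R):=\frac{\theta(Q)-\theta(P)-(Q-P)\phi}{\omega}+\frac{R\phi^2}{n\omega^2}+R|\phi/L|^p\le12.$$
For $p=\infty$, omit the last term and impose $|\phi|\le L$ instead.

Let $\mu$ be a dominating probability measure. The set $\{|\phi|\le n\omega\}$ is convex and weakly compact in $L_2(\mu)$. On it, $J$ is convex and norm-continuous in $\phi$, hence weakly lower semicontinuous. Also $J$ is affine in $(P,Q,R)$. Under these conditions Fan's minimax theorem [Fa] gives $\min_\phi\sup J=\sup\min_\phi J$.

So a single $\phi$ has $J\le12$ for all $P,Q,R$. It follows that, for some constant $c_0$ and all $P\in\mathcal P$,
$$|c_0+P\phi-\theta(P)|\le6\omega,\qquad P\phi^2\le12n\omega^2,\qquad\|\phi\|_{L_p(P)}\le12^{1/p}L.$$

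Now put $Z_i=\phi(X_i)$, $G(X,v)=c_0+n^{-1}\sum_iv_iZ_i$ and $\sigma=24Ln^{-1/q}$. The supremum in Lemma 2 is at most $|G(X,W)-\theta|+D$, where
$$D=\sup_{0\le s\le W}\Big\{\frac1n\sum_is_i|Z_i|-\sigma\|s\|_q\Big\}\ge0.$$

By Markov's inequality, $\|Z\|_p/n\le\sigma$ with probability at least $1/2$. On that event $D=0$. Hence $\mathbb ED^2\le2\operatorname{Var}D$.

Forcing $s_i=0$ changes $D$ by at most $W_i|Z_i|/n$. The Efron–Stein inequality therefore gives $\operatorname{Var}D\le24\omega^2$. Also $\operatorname{Var}G(X,W)\le24\omega^2$.

Lemma 2 thus yields budget at most $96L$ and error at most $(6+\sqrt{24}+\sqrt{48})\,\omega\le18\omega$. ∎

## 7. Proof of Theorem 4

### Part (a)

We bag at every dyadic bag size, and use the finest scale at which the bags still agree. The choice of scale is a smooth form of Lepski's method [Le]. The weighted centres below resemble those of FriendlyCore [TCKMS].

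**Construction.** Let $C_0$ be a large constant. If $n<C_0$, the zero estimator suffices. Otherwise let $K$ be maximal with $2^K\le\min(m,n/C_0)$. For $0\le k\le K$ put
$$\delta_k=20L\,2^{-k/q},\qquad\varepsilon_k=\frac{C_02^k}{2n}\le\frac12,\qquad\kappa_k(t)=\varepsilon_k(t\wedge1)^2.$$
Then $\sqrt2\le\delta_{k-1}/\delta_k\le2$. The quantity $\sigma:=\delta_k\varepsilon_k^{1/q}\le CLn^{-1/q}$ does not depend on $k$.

Let $A_0=0$. For $k\ge1$, let $A_k$ have error at most $\delta_k/10$ on $2^k$ points. It uses the first $2^k$ points, and returns $0$ on smaller datasets.

Given $(x,w)$, let $Y_k$ and $Y_k'$ have the law of $A_k(x[\kappa_k(w)])$, all independently. Write $\Pr_w$ and $\mathbb E_w$ for this randomness. Set $D_0=0$, and define
$$\begin{aligned}
D_k&=\Pr{}_w(\|Y_k-Y_k'\|>2\delta_k)+\Pr{}_w(\|Y_k-Y_{k-1}\|>3\delta_k),\\
\chi_k(y)&=\big(\Pr{}_w(\|Y_k'-y\|\le2\delta_k)-\tfrac12\big)_+,\\
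\mu_k&=\mathbb E_w[Y_k\chi_k(Y_k)]\,/\,\mathbb E_w\chi_k(Y_k)\qquad\text{where }D_k<1/4,\\
s&=\min\Big\{\delta_0,\ \max\Big(\delta_K,\ \max_k20\delta_k(D_k-0.1)\Big)\Big\}.
\end{aligned}$$
The denominator of $\mu_k$ exceeds $1/4$. Let $\lambda_k$ be the piecewise linear hat functions with nodes $\delta_K<\dots<\delta_0$. Put
$$F=\sum_k\lambda_k(s)\mu_k,\qquad f(x)=\mathbb EF(x,W).$$
If $D_j\ge0.2$, then $s\ge\delta_{j-1}$. Hence
$$\lambda_k(s)>0\quad\Longrightarrow\quad D_j<0.2\ \text{ for all }j\le k.\tag{3}$$
So $F$ is a well-defined weighted statistic, locally Lipschitz in $w$.

**Neighbouring centres are close.** Any two points with $\chi_k>0$ are within $4\delta_k$ of each other. Each is therefore within $4\delta_k$ of $\mu_k$, and $\Pr_w(\|Y_k-\mu_k\|\le6\delta_k)>1/2$.

Suppose $D_k,D_{k-1}<1/4$. By independence, this event and its analogue at level $k-1$ both occur with probability greater than $1/4$. Their intersection must then meet $\{\|Y_k-Y_{k-1}\|\le3\delta_k\}$. Thus
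$$\|\mu_k-\mu_{k-1}\|\le21\delta_k.\tag{4}$$

**Stability.** Let $h$ be a function of the level-$k$ subsample with $\|h\|\le1$. Let $\xi_i$ be the standardized indicator that point $i$ is kept. Then
$$\partial_i\mathbb E_wh=\frac{\kappa_k'(w_i)}{\sqrt{\kappa_k(w_i)(1-\kappa_k(w_i))}}\,\mathbb E_w[h\xi_i].$$
The square of the prefactor is at most $8\varepsilon_k$. Bessel's inequality gives $|\nabla\mathbb E_wh|_2^2\le8\varepsilon_k$. Also $|\nabla\mathbb E_wh|_\infty\le2\sup\kappa_k'\le4\varepsilon_k$. Interpolating,
$$|\nabla\mathbb E_wh|_p\le4\varepsilon_k^{1/q}.\tag{5}$$
By the product rule, $|\nabla D_k|_p\le16\varepsilon_k^{1/q}$. Hence $|\nabla s|_p\le320\sigma$ almost everywhere.

Next,
$$\nabla\mu_k=\frac{\nabla\,\mathbb E_w[(Y_k-z)\chi_k(Y_k)]}{\mathbb E_w\chi_k(Y_k)}\bigg|_{z=\mu_k}.$$
In the numerator, differentiating the law of $Y_k$ contributes at most $8\sigma$, by (5). Differentiating $\chi_k$ contributes at most $16\sigma$. Indeed, $\nabla\chi_k(y)=0$ almost everywhere on $\{\chi_k(y)=0\}$, and elsewhere $\|y-z\|\le4\delta_k$. So $|\nabla\mu_k|_p\le96\sigma$.

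Where $\delta_k<s<\delta_{k-1}$, (4) gives
$$|\nabla F|_p\le96\sigma+\frac{21}{\sqrt2-1}\cdot320\sigma.$$
Where $s=\delta_k$, we have $\nabla F=\nabla\mu_k$ almost everywhere. By Lemma 1, $f$ has budget at most $CL$.

**Accuracy.** Put $b_k=\Pr_w(\|Y_k-\theta\|>\delta_k)$, so that $b_0=0$. Let $J\le K$ be the largest index with $b_0,\dots,b_J\le1/40$.

For $k\le J$ we have $D_k\le0.1$ and $\|\mu_k-\theta\|\le3\delta_k$. Since always $D_k\le2$, it follows that $s\le40\delta_J$. Suppose $\lambda_k(s)>0$.

- If $k\le J$, then $\delta_k\le2s\le80\delta_J$.
- If $k>J$, then (3) and (4) give $\|\mu_k-\mu_J\|\le C\delta_J$.

In both cases $\|\mu_k-\theta\|\le C\delta_J$. Hence $\|F-\theta\|\le C\delta_J$.

Now let $(X,W)$ be random. For large $C_0$, the level-$k$ subsample is too small with probability at most $0.01$. With Chebyshev's inequality this gives $\mathbb Eb_k\le0.02$.

We use Finner's inequality [Fi]. Suppose each $g_S\ge0$ depends only on the independent variables indexed by $S$, and $a_S\ge0$ satisfies $\sum_{S\ni i}a_S\le1$ for every $i$. Then $\mathbb E\prod_Sg_S^{a_S}\le\prod_S(\mathbb Eg_S)^{a_S}$.

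Generate the subsample by first drawing a set $S$ at rate $\varepsilon_k$ and then thinning it. This writes $b_k=\sum_S\Pr(S)h_S$, where $h_S\in[0,1]$ depends only on $(X_i,W_i)_{i\in S}$. Finner's inequality with $a_S=\Pr(S)/\varepsilon_k$, followed by Hoeffding's lemma, gives
$$\mathbb Ee^{\lambda(b_k-\mathbb Eb_k)/\varepsilon_k}\le e^{\lambda^2/(8\varepsilon_k)}.$$
So $\Pr(b_k>1/40)\le e^{-c/\varepsilon_k}\le\exp(-c2^{K-k})$. Therefore
$$\mathbb E\delta_J^2\le\delta_K^2\Big(1+\sum_{k=1}^K4^{K-k+1}e^{-c2^{K-k}}\Big)\le CL^2m^{-2/q}.$$
Jensen's inequality transfers the bound from $F$ to $f$. ∎

### Part (b)

The argument follows the van Trees inequality and the score attack of [CWZ]. Let $f$ have budget at most $L$ and error $r$. Put $b_j(\tau)=\langle\mathbb E_\tau f-\theta(P_\tau),e_j\rangle$, so that $\sum_jb_j^2\le r^2$. By Lemma 4 and Hölder's inequality,
$$d\gamma+\sum_j\partial_jb_j=\int\sum_j\langle\varphi_{P_\tau},e_j\rangle\,\ell_{j,\tau}\,dP_\tau\le2LI\sqrt d.$$
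Integrate against the density $\prod_j2\sin^2(\pi\tau_j)$. It vanishes on the boundary and has Fisher information $4\pi^2$ per coordinate. Integration by parts and Cauchy–Schwarz give $d\gamma-2\pi r\sqrt d\le2LI\sqrt d$. ∎

## 8. Proof of Theorem 5

### Part (a)

**The derivative.** We evaluate the modulus in Theorem 3. A standard derivative kernel $\phi_b$ of bandwidth $b\le1$ has bias $O(b^{s-k})$. Uniformly over $M\in\mathcal P$, it satisfies $\|\phi_b\|_{L_2(M)}\le Cb^{-k-1/2}$ and $\|\phi_b\|_{L_p(M)}\le Cb^{-k-1/q}$. So every admissible $h$ has
$$\theta((1+h)M)-\theta(M)\le Cb^{s-k}+Cb^{-k-1/2}n^{-1/2}+Cb^{-k-1/q}\|h_2\|_q.$$
Taking $b=\max\{n^{-1/(2s+1)},(C/L)^{1/(k+1/q)}\}$ gives the upper bound. If this $b$ exceeds $1$, the bound is trivial.

For the lower bound, let $M$ be uniform and $h=cb^s\psi(x/b)$. Here $\psi$ is smooth and supported in $[-1,1]$, with $\int\psi=0$ and $\psi^{(k)}(0)=1$. The increment of $\theta$ is of order $b^{s-k}$, while $\|h\|_q\asymp b^{s+1/q}$. Take either $h=h_1$ with $b=n^{-1/(2s+1)}$, or $h=h_2$ with $b=cL^{-1/(k+1/q)}$.

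**The whole density.** Classically $r_j\asymp j^{-s/(2s+1)}$ [Ts]. Theorem 4(a) with $p=2$ and $m\asymp\min(n,L^{4s+2})$ gives the upper bound for all $p\le2$.

For the lower bound, let $e_1,\dots,e_d$ be disjoint rescaled copies of a smooth mean-zero bump, each of width $2/d$ and unit $L_2$ norm. Use the densities $\frac12+\gamma\sum_j\tau_je_j$, with $\gamma=cd^{-s-1/2}$. Theorem 4(b) applies with $I=C\gamma$. Taking $d$ to be a large multiple of $L^2$ gives error at least $cL^{-2s}$. ∎

### Part (b)

After rescaling, $Y=g(X)+\xi$, with $X$ uniform on $[0,1]$ and $\xi$ standard normal. The target is $g(x_0)$. The Besov ball is uniformly bounded, say by $M$, and uniformly Hölder of order $\nu'=\min(\nu,1/2)$.

**Lower bound.** Let $\psi$ be a smooth bump with $0\le\psi\le\psi(0)=1$. For $b\le b_0$ and $a=cb^\nu$, the functions $g_s=sa\,\psi((\cdot-x_0)/b)$, $0\le s\le1$, lie in the ball. The score of this path is $a\psi((X-x_0)/b)\,\xi$.

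Split the score at $|\xi|=T:=1/(4L)$. The inner part has supremum at most $a/(4L)$. The outer part has $L_2$ norm at most $Ca\sqrt b\,e^{-T^2/8}$. With $n'=ne^{-T^2/4}$, Lemma 4 gives
$$a-2r\le a/2+Cra\sqrt{n'b}.$$
Taking $b=\min\{b_0,(n')^{-1/(2\nu+1)}\}$ yields $r\ge c\min\{1,(n')^{-\alpha}\}$, as required.

**Upper bound.** We may assume $n$ is large. Put $b=n^{-1/(2\nu+1)}$. We use the following facts from the regression proof in [CLB]. The wavelet projection kernel $K$ at $x_0$ is supported within $Cb$ of $x_0$. It satisfies $|K|\le C/b$ and $\int|K|\le C_0$, where we may take $C_0\ge1$. For smooth $\Gamma$ and $u=\Gamma\circ g$,
$$\Big|\int Ku-u(x_0)\Big|\le Cb^\nu,$$
where $C$ depends on $\Gamma$ only through bounds on it and its derivatives.

Take $T=M+8C_0/L$ and $\Gamma(t)=\Pr(t+\xi>T)$. The derivative bounds for $\Gamma$ are uniform in $T$. On $[-M,M]$,
$$(\log\Gamma)'\ge T-M=8C_0/L,\qquad\min(\Gamma,\Gamma')\ge\gamma:=ce^{-C/L^2}.$$
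Let $Z_i=K(X_i)1\{Y_i>T\}$, $A=\frac1n\sum_iZ_i$ and $B=\frac1n\sum_i|Z_i|$. Define
$$\hat u=\max\{A,\ B/(4C_0)\}+\|K\|_\infty/n.$$
Let $f$ be obtained by clipping $\hat u$ to $\Gamma([-M,M])$ and applying $\Gamma^{-1}$.

*Stability.* Use the same formulas on $n+1$ points. Deleting point $i$ changes $\hat u$ by at most $|Z_i|/n$. The values before and after deletion are both at least $B/(4C_0)$, with $B$ computed before deletion. So the absolute changes in $\log\hat u$ sum to at most $4C_0$, and those in $f$ sum to at most $L/2$. Hence $nS_1(f)\le L$.

*Accuracy.* We have $\mathbb EB\le C_0(u(x_0)+Cb^{\nu'})$. If $Cb^{\nu'}>\gamma$, then $n^{-\alpha}\ge ce^{-C/L^2}$ after adjusting constants, and the zero estimator proves the claim.

Otherwise $\mathbb EB/(4C_0)\le u(x_0)$, so
$$|\hat u-u(x_0)|\le|A-u(x_0)|+|B-\mathbb EB|+C/(nb).$$
Both $A$ and $B$ have variance at most $C/(nb)$. The right side therefore has $L_2$ norm at most $Cn^{-\alpha}$. So the error of $f$ is at most $\min\{2M,\,Cn^{-\alpha}/\gamma\}$. ∎
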